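\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[left=3.2cm,right=3.2cm,bottom=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)}}

\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{The non-compact Poulsen simplex of invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the invariant probability measures of any transitive countable Markov shift can be compactified to the Poulsen simplex by adding one vertex and its convex combinations. Hence all these shifts have the same space of invariant measures, up to affine homeomorphism. This was known under a combinatorial hypothesis that excludes the full shift. More generally, for any family of continuous maps of a Polish space whose ergodic measures are dense, the space of invariant probability measures, if non-empty, is a point, the Poulsen simplex, or the face of the Poulsen simplex complementary to a vertex. In the last two cases the ergodic measures form a copy of $\ell_2$. We also determine which convex sets are spaces of invariant measures when no density is assumed.
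\end{abstract}

\maketitle

\section{Introduction}

For continuous maps of compact metric spaces, two theorems describe the possible shapes of the space of invariant probability measures. The first is a realization theorem: this space is a metrizable Choquet simplex, and Downarowicz \cite{d} showed that every such simplex occurs. The second is a uniqueness theorem. Lindenstrauss, Olsen and Sternfeld \cite{los} showed that there is only one non-trivial metrizable simplex with dense extreme points, the simplex $\PP$ found by Poulsen \cite{pou}. Density of ergodic measures is common. It holds for full shifts \cite{par}, for hyperbolic basic sets \cite{si}, under weak orbit gluing conditions \cite{gk}, and for many group actions \cite{gw,ib}. All these compact systems therefore share one space of invariant measures.

Ergodic measures are also dense for many systems with non-compact phase space, such as countable Markov shifts and geodesic flows in negative curvature \cite{cs}. Here the space of invariant measures is usually not compact, and neither theorem applies. The purpose of this article is to prove the non-compact versions of both.

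If $L$ is a metrizable Choquet simplex with at least two points and $o$ is an extreme point of $L$, we call
\[
L_o=L\setminus\{to+(1-t)y: 0<t\le 1,\ y\in L\}
\]
a \emph{punctured simplex}. It is the face of $L$ complementary to $o$. Up to affine homeomorphism, $\PP_o$ does not depend on $o$, and we denote it by $\PP_*$.

\subsection{Compactification by a single vertex}

Let $(\Sigma,\sigma)$ be a transitive countable Markov shift, always with infinite alphabet. Write $\M(\Sigma,\sigma)$ and $\M_{\le1}(\Sigma,\sigma)$ for its invariant probability and sub-probability measures. The closest earlier results are due to Iommi and Velozo. In \cite{iv1} they treated shifts with the $\F$-property, meaning that each symbol lies on finitely many loops of each length. For these, $\M_{\le1}(\Sigma,\sigma)$ with the topology of convergence on cylinders is the Poulsen simplex, so $\M(\Sigma,\sigma)$ is affinely homeomorphic to $\PP_*$. They obtained a similar result for a class of suspension flows. They also showed that compactness fails without the $\F$-property, and pointed out that a different topology would then be needed.

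In \cite{iv2} they treated all transitive shifts by adding a symbol $\infty$ to the alphabet. This produces a compact system $(\bar\Sigma,\bar\sigma)$, which has since been used in \cite{irv}. Their main theorem says that $\M(\bar\Sigma,\bar\sigma)$ is the Poulsen simplex and contains $\M(\Sigma,\sigma)$ densely. Without the $\F$-property, this compactification has a dense set of new extreme points. Accordingly, \cite[Theorem 4.8]{iv2} describes $\M(\Sigma,\sigma)$ in two ways: one vertex of $\PP$ is removed if the $\F$-property holds, and a dense set of vertices is removed otherwise. This leaves open whether the two cases give different convex sets, and whether the second depends on the shift. We show that the answer to both questions is no.

\begin{theorem}\label{thm:cms}
Let $(\Sigma,\sigma)$ be a transitive countable Markov shift. There is a countable set $\mathcal G\subseteq C(\bar\Sigma)$ such that the topology $\tau$ on $\M_{\le1}(\Sigma,\sigma)$ generated by the maps $\mu\mapsto\int g\,d\mu$, $g\in\mathcal G$, has the following properties.
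\begin{enumerate}
\item The space $(\M_{\le1}(\Sigma,\sigma),\tau)$ is affinely homeomorphic to the Poulsen simplex.
\item The subset $\M(\Sigma,\sigma)$ is dense, and $\tau$ induces the weak$^*$ topology on it.
\item The identity of $\M(\Sigma,\sigma)$ extends to a continuous affine surjection
\[
\Phi:\M(\bar\Sigma,\bar\sigma)\to(\M_{\le1}(\Sigma,\sigma),\tau).
\]
The mass of $\Phi(\nu)$ is $1-\nu([\infty])/\kappa$, where $\kappa>0$ is the maximum of $\nu\mapsto\nu([\infty])$ on $\M(\bar\Sigma,\bar\sigma)$.
\end{enumerate}
In particular, $\M(\Sigma,\sigma)$ is affinely homeomorphic to $\PP_*$ for every transitive countable Markov shift.
\end{theorem}

Thus there is always a Poulsen compactification whose only new extreme point is the zero measure. Without the $\F$-property, no metrizable compactification of the dynamical system produces it (Proposition \ref{prop:nophase}). Our construction takes place in the space of measures.

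\subsection{Dynamical systems on Polish spaces}

The method does not depend on symbolic dynamics. A \emph{Polish system} $(X,\T)$ is a Polish space $X$ together with an arbitrary family $\T$ of continuous maps $X\to X$. This covers single maps, flows and group actions. Let $\M(X,\T)$ be the set of Borel probability measures invariant under every map in $\T$, with the weak$^*$ topology defined by bounded continuous functions. Our uniqueness theorem is the following.

\begin{theorem}\label{thm:tri}
Let $(X,\T)$ be a Polish system such that $\M(X,\T)$ is non-empty and the ergodic measures are dense in it. Then exactly one of the following holds.
\begin{enumerate}
\item $\M(X,\T)$ is a single point.
\item $\M(X,\T)$ is compact and affinely homeomorphic to $\PP$.
\item $\M(X,\T)$ is non-compact and affinely homeomorphic to $\PP_*$.
\end{enumerate}
\end{theorem}

The compact case is \cite{los}; the non-compact case is new. For example, the full shift on $\N$, the shift on $\R^\Z$ and the geodesic flow of a cusped hyperbolic surface of finite area have affinely homeomorphic spaces of invariant measures (Example \ref{ex}).

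We deduce Theorem \ref{thm:tri} from the first half of a realization theorem. Write $\M_{\le1}(X,\T)$ for the invariant sub-probability measures.

\begin{theorem}\label{thm:real}
Up to affine homeomorphism, the non-empty spaces of invariant probability measures of Polish systems are exactly the punctured simplices. More precisely:
\begin{enumerate}
\item If $\M(X,\T)\neq\emptyset$, then $\M_{\le1}(X,\T)$ has a topology that makes it a compact metrizable Choquet simplex and induces the weak$^*$ topology on $\M(X,\T)$. If $\M(X,\T)$ is non-compact, the topology can be chosen so that $\M(X,\T)$ is dense.
\item Every punctured simplex is affinely homeomorphic to $\M(\N^\N,T)$ for some homeomorphism $T$ of $\N^\N$ all of whose orbits are dense.
\end{enumerate}
\end{theorem}

For proper maps of a locally compact space, the first assertion in (a) is classical, since the vague topology will do. We assume neither local compactness nor properness. Part (b) is a short deduction from Downarowicz's theorem.

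\subsection{Ergodic measures and faces}

It was proved in \cite[Theorem 1.3]{iv2} that the ergodic measures of a transitive countable Markov shift form a copy of $\ell_2$. We extend this to all Polish systems with dense ergodic measures, together with the homogeneity and universality of the Poulsen simplex.

\begin{theorem}\label{thm:erg}
Let $(X,\T)$ be a Polish system with more than one invariant probability measure, and suppose that the ergodic measures are dense in $\M(X,\T)$.
\begin{enumerate}
\item The space of ergodic measures is homeomorphic to $\ell_2$.
\item Every affine homeomorphism between two compact proper faces of $\M(X,\T)$ extends to an affine homeomorphism of $\M(X,\T)$.
\item For every Polish system $(X',\T')$, the space $\M(X',\T')$ is affinely homeomorphic to a closed face of $\M(X,\T)$.
\end{enumerate}
\end{theorem}

The proofs rest on two results about faces of simplices, Theorem \ref{thm:collapse} and Proposition \ref{prop:dense}. The first turns the unwanted extreme points of a compactification into non-extreme points. That idea goes back to the theorem of Choquet and Haydon \cite{h} that every Polish space is the extreme boundary of a simplex. Here the whole affine structure of a given face must be preserved as well. Our tools are Edwards' separation theorem \cite{ed}, the finite-dimensional approximations of Lazar and Lindenstrauss \cite{ll}, and a limiting argument of the familiar approximate intertwining type.

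\section{Preliminaries}

This section fixes notation and states the known results that we use.

\subsection{Countable Markov shifts}

Given a directed graph with vertex set $\N$, let $\Sigma\subseteq\N^\N$ be its set of one-sided infinite paths, with the product topology, and let $\sigma$ be the shift. Finite paths are called \emph{admissible words}. The shift is \emph{transitive} if the graph is strongly connected. It has the \emph{$\F$-property} if, for all $a,n\in\N$, finitely many admissible words of length $n$ start and end at $a$. A \emph{periodic measure} is the invariant probability measure on a periodic orbit. A sequence of probability measures converges weak$^*$ to a probability measure if and only if it converges on every cylinder \cite[Lemma 3.17]{iv1}.

Let $\N\cup\{\infty\}$ be the one-point compactification of $\N$. Let $\bar\Sigma$ be the closure of $\Sigma$ in $(\N\cup\{\infty\})^\N$, with shift $\bar\sigma$. The set $[\infty]=\{x\in\bar\Sigma:x_1=\infty\}$ is closed. By invariance,
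\begin{equation}\label{eq:cms}
\M(\Sigma,\sigma)=\{\nu\in\M(\bar\Sigma,\bar\sigma):\nu([\infty])=0\},
\end{equation}
and the two weak$^*$ topologies agree on this set.

\begin{theorem}\label{thm:known}
Let $(\Sigma,\sigma)$ be a transitive countable Markov shift.
\begin{enumerate}
\item Periodic measures are dense in $\M(\Sigma,\sigma)$ \cite[Section 6]{cs}.
\item $\M(\Sigma,\sigma)$ is dense in $\M(\bar\Sigma,\bar\sigma)$ \cite[Theorem 1.1]{iv2}.
\end{enumerate}
\end{theorem}

\subsection{Choquet simplices}

From now on, \emph{simplex} means non-empty compact metrizable Choquet simplex. We write $A(K)$ for the separable Banach space of continuous affine real functions on a simplex $K$, ordered pointwise. We abbreviate upper and lower semicontinuous as u.s.c.\ and l.s.c.

A partially ordered abelian group has \emph{interpolation} if, whenever $f_1,f_2\le g_1,g_2$, there is $h$ with $f_1,f_2\le h\le g_1,g_2$. This is equivalent to \emph{Riesz decomposition}: if $0\le f\le g_1+\dots+g_m$ with all $g_j\ge0$, then $f=f_1+\dots+f_m$ with $0\le f_j\le g_j$. A \emph{state} on a group with order unit is a positive homomorphism to $\R$ that sends the unit to $1$.

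\begin{theorem}\label{thm:choquet}
Let $K$ be a simplex.
\begin{enumerate}
\item If $g\le h$ are real functions on $K$, with $g$ convex and u.s.c.\ and $h$ concave and l.s.c., then $g\le a\le h$ for some $a\in A(K)$. In particular, $A(K)$ has interpolation \cite{ed}, \cite[Theorem II.3.10]{al}.
\item $K$ is the inverse limit of a sequence of finite-dimensional simplices under surjective affine maps \cite[Section 5]{ll}.
\item The states of a non-zero countable group with interpolation and order unit form a simplex under pointwise convergence \cite[Chapter 10]{go}.
\item The inverse limit of a sequence of simplices under continuous affine maps is a simplex \cite[Chapter 11]{go}.
\end{enumerate}
\end{theorem}

Surjectivity is not needed in (d): the inverse limit of simplices $K_n$ is the state space of the direct limit of the groups $A(K_n)$, which has interpolation. We will use the following standard consequence of (a).

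\begin{lemma}\label{lem:major}
Let $\varphi_1,\dots,\varphi_m$ be bounded u.s.c.\ affine functions on a simplex $K$, and let $\varphi=\max_i\varphi_i$. There is a decreasing sequence $(w_n)_{n\ge0}$ in $A(K)$, with $\varphi\le w_n\le\sup\varphi$, that converges pointwise to
\[
\psi(x)=\sup\Big\{\sum_{i=1}^m t_i\varphi_i(x_i): x_i\in K,\ t_i\ge0,\ \sum_i t_i=1,\ \sum_i t_ix_i=x\Big\}.
\]
If $m=1$, the limit is $\varphi$.
\end{lemma}

\begin{proof}
The function $\psi$ is concave because the $\varphi_i$ are affine. It is u.s.c.\ because the tuples $(t_i,x_i)_i$ range over a compact set. By the Hahn--Banach theorem, $\psi$ is the pointwise infimum of the set
\[
\{a\in A(K):a\ge\psi\}=\{a\in A(K):a\ge\varphi\}.
\]
Let $(a_n)_{n\ge1}$ be dense in this set. Put $w_0=\sup\varphi$, and use Theorem \ref{thm:choquet}(a) to choose $w_n$ with $\varphi\le w_n\le\min(w_{n-1},a_n)$.
\end{proof}

\subsection{The Poulsen simplex}

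A \emph{Poulsen simplex} is a simplex that has more than one point and is the closure of its set of extreme points.

\begin{theorem}[{\cite[Theorems 2.3, 2.5 and 3.1]{los}}]\label{thm:los}
Up to affine homeomorphism there is one Poulsen simplex $\PP$. Every affine homeomorphism between closed proper faces of $\PP$ extends to an affine homeomorphism of $\PP$. Every simplex is affinely homeomorphic to a closed face of $\PP$. The set of extreme points of $\PP$ is homeomorphic to $\ell_2$.
\end{theorem}

Applying the extension property to one-point faces shows that $\PP_*$ is well defined. It is a dense proper subset of $\PP$, so it is not compact. In any simplex $L$, the set $L_o$ is a face (see \cite[Section II.6]{al}), and its extreme points are those of $L$ other than $o$.

A compact space cannot contain a non-compact closed subset. For this reason, Theorem \ref{thm:erg}(c) is to be read with the following restriction in the compact case: \emph{if $\M(X,\T)$ is compact, then $\M(X',\T')$ is assumed compact too}. There is no restriction when $\M(X,\T)$ is non-compact.

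\subsection{Invariant measures as faces}

A measure $\mu\in\M(X,\T)$ is \emph{ergodic} if every Borel set $B$ with $\mu(B\triangle T^{-1}B)=0$ for all $T\in\T$ has measure $0$ or $1$. The ergodic measures are the extreme points of $\M(X,\T)$. If $X$ is compact and $\M(X,\T)\ne\emptyset$, then $\M(X,\T)$ is a simplex. Both facts hold for arbitrary families of maps \cite[Section 12]{ph}.

\begin{definition}
A \emph{null face} of a simplex $K$ is a non-empty set of the form $M=\{x\in K:u(x)=0\}$, where $u:K\to[0,1]$ is affine and u.s.c.
\end{definition}

\begin{lemma}\label{lem:null}
If $(X,\T)$ is a Polish system and $\M(X,\T)\ne\emptyset$, then $\M(X,\T)$ is affinely homeomorphic to a null face of a simplex.
\end{lemma}

\begin{proof}
Invariance under one continuous map is a closed condition in the second countable space of probability measures on $X$. By the Lindel\"of property, some countable subfamily of $\T$ has the same invariant measures as $\T$. Let $G$ be the countable monoid that it generates.

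Embed $X$ in a compact metrizable space $Z$, and define the embedding $j:X\to Z^G$ by $j(x)=(gx)_{g\in G}$. Let $Y$ be the closure of $j(X)$. For $T\in G$, the continuous map $\bar T(y)=(y_{gT})_{g\in G}$ satisfies $\bar Tj=jT$, so it maps $Y$ into itself. Let $K$ be the simplex of probability measures on $Y$ invariant under all $\bar T$. Push-forward by $j$ is an affine homeomorphism from $\M(X,\T)$ onto $\{\nu\in K:\nu(j(X))=1\}$.

Since $X$ is Polish, $Y\setminus j(X)$ is a union of closed sets $F_1,F_2,\dots$. The function $u(\nu)=\sum_{n\ge1}2^{-n}\nu(F_n)$ is affine and u.s.c., and it vanishes exactly when $\nu(j(X))=1$.
\end{proof}

\section{Compactification of a dense null face}

This section contains the main construction. We regard a simplex $K$ as a subset of the dual space $E=A(K)^*$ with the weak$^*$ topology. Each $a\in A(K)$ then acts as a continuous linear functional on $E$. For a convex set $M\subseteq K$, put
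\[
M_{\le1}=\{tx:0\le t\le1,\ x\in M\}.
\]
The set $K_{\le1}$ is the simplex obtained by adding the vertex $0$ to $K$. On it the dual norm is the mass, $\|tx\|=t$, which is a continuous affine function.

\begin{theorem}\label{thm:collapse}
Let $K$ be a simplex and let $u:K\to[0,1]$ be affine and u.s.c. Suppose that $M=\{u=0\}$ is dense in $K$. There are countably many functions in $A(K)$ that generate a topology $\tau$ on $M_{\le1}$ such that:
\begin{enumerate}
\item $(M_{\le1},\tau)$ is affinely homeomorphic to a simplex.
\item There is a continuous affine map $\Phi:K\to(M_{\le1},\tau)$ that is the identity on $M$ and satisfies $\|\Phi(x)\|=1-u(x)$.
\item $\tau$ induces on $M$ its original topology.
\item If $\max u=1$, then $\Phi$ is onto and $M$ is $\tau$-dense in $M_{\le1}$.
\end{enumerate}
\end{theorem}

Throughout the section, $K$, $u$ and $M$ are as in this statement.

\subsection{Finite rank approximations}

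Fix a dense sequence $(f_i)_{i\ge1}$ in the unit ball of $A(K)$, and set
\[
\|x\|_w=\sum_{i\ge1}2^{-i}|f_i(x)|\qquad(x\in E).
\]
This norm is at most $\|x\|$ and metrizes the weak$^*$ topology on $K_{\le1}$. The unit ball of $E$ is the convex hull of $K\cup(-K)$, so a linear operator $P$ on $E$ has norm $\|P\|=\sup_{x\in K}\|Px\|$.

We call $P$ \emph{elementary} if it is a finite sum
\[
Px=\sum_j a_j(x)z_j,\qquad z_j\in K,\quad a_j\in A(K),\quad a_j\ge0,\quad \sum_ja_j\le1.
\]
Such an operator is weak$^*$ continuous, maps $K_{\le1}$ into itself, and has norm at most $1$.

\begin{lemma}\label{lem:Q}
Let $P$ be elementary and $\delta>0$. There is an elementary operator $Qx=\sum_jb_j(x)z_j$, with $z_j\in M$, $\sum_jb_j=1$ and $b_j(z_j)\ge1-\delta$, such that
\begin{equation}\label{eq:Q}
\|Qx-x\|_w\le\delta\quad\text{and}\quad\|PQx-Px\|\le\delta\qquad\text{for all }x\in K_{\le1}.
\end{equation}
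\end{lemma}

\begin{proof}
Let $\mathcal H\subseteq A(K)$ consist of the coefficients of $P$ and of $f_1,\dots,f_I$. If $I$ is large and $\eta>0$ is small, then \eqref{eq:Q} follows from the inequalities
\begin{equation}\label{eq:eta}
\Big|f-\sum_jf(z_j)b_j\Big|\le\eta\ \text{ on }K\qquad(f\in\mathcal H).
\end{equation}
By Theorem \ref{thm:choquet}(b), $K$ is an inverse limit of finite-dimensional simplices $\Delta_n$, and the projections $p_n:K\to\Delta_n$ are onto. The affine functions that factor through some $p_n$ form a subspace of $A(K)$ that contains the constants and separates points. This subspace is therefore dense. Choose $n$ so that each $f\in\mathcal H$ is within $\eta/3$ of an affine function of $p_n$.

Let $b_j(x)$ be the barycentric coordinates of $p_n(x)$, and let $z_j'\in K$ project to the $j$th vertex. Then $b_j(z_j')=1$, and $|f-\sum_jf(z_j')b_j|\le2\eta/3$ for $f\in\mathcal H$. Since $M$ is dense, we can take $z_j\in M$ so close to $z_j'$ that $b_j(z_j)\ge1-\delta$ and \eqref{eq:eta} holds.
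\end{proof}

The next result gives operators that recover the points of $M$ and lose exactly the mass $u(x)$ at a general point $x$. Each operator is a mixture of the preceding one with an approximation of the identity. Riesz decomposition supplies weights for the mixture that are affine in $x$.

\begin{proposition}\label{prop:P}
There are elementary operators $(P_n)_{n\ge0}$ such that:
\begin{enumerate}
\item $\|P_nx\|\to1-u(x)$ for every $x\in K$;
\item $\|P_nx-x\|_w\to0$ for every $x\in M$;
\item $\sum_n\|P_nP_{n+1}-P_n\|<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w_N\downarrow u$ be given by Lemma \ref{lem:major}, and put $u_N=1-(1-2^{-N})(1-w_N)$. These functions belong to $A(K)$, are strictly positive, and decrease from $u_0=1$ to $u$.

We construct by induction elementary operators $P_n$, integers $N_0<N_1<\cdots$ and constants $C_n\ge0$. Writing $r_n=u_{N_n}$, we require for all $x\in K$ that
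\begin{align}
\|P_nx\|&=1-r_n(x),\label{i1}\\
\|P_n^2-P_n\|&\le2^{-n},\label{i2}\\
\|x-P_nx\|_w&\le2^{1-k}-2^{-n}+C_kr_n(x)&&(0\le k\le n),\label{i3}\\
\|P_{n-1}P_n-P_{n-1}\|&\le2^{2-n}&&(n\ge1).\label{i4}
\end{align}
This suffices. Indeed, \eqref{i1} gives (a) and \eqref{i4} gives (c). If $x\in M$, then $r_n(x)\to0$, so \eqref{i3} gives $\limsup_n\|x-P_nx\|_w\le2^{1-k}$ for every $k$. This proves (b).

Start with $P_0=0$, $N_0=0$ and $C_0=0$. Suppose that stage $n$ is complete, and write
\[
P=P_n,\qquad r=r_n,\qquad\gamma=\min_Kr>0,\qquad\delta=2^{-n-4}.
\]

\medskip\noindent\emph{Construction of $P_{n+1}$.}
Take $Qx=\sum_jb_j(x)z_j$ from Lemma \ref{lem:Q}. Since $u(z_j)=0$, there is $N_{n+1}>N_n$ such that $r'=u_{N_{n+1}}$ satisfies
\begin{equation}\label{eq:small}
r'(z_j)\le\gamma\delta\qquad\text{for all }j.
\end{equation}
For $x\in K$ we have $Qx\in K$, so \eqref{i1} and \eqref{eq:Q} give $|r(Qx)-r(x)|\le\delta$. Hence
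\[
0\le r'\le r\le\sum_jr(z_j)b_j+\delta\qquad\text{on }K.
\]
By Riesz decomposition, and because $r(z_j)>0$, there are $c_j,e\in A(K)$ with
\[
r'=\sum_jr(z_j)c_j+e,\qquad0\le c_j\le b_j,\qquad0\le e\le\delta.
\]
In particular,
\begin{equation}\label{eq:c}
\sum_jc_j\le1,\qquad\sum_jr(z_j)c_j\le r',\qquad\sum_jc_j\le r'/\gamma.
\end{equation}
Define
\begin{equation}\label{eq:S}
Sx=Qx+\sum_jc_j(x)\,(QPz_j-z_j).
\end{equation}
Expanding $QPz_j$, we get $Sx=\sum_is_i(x)z_i$, where
\[
s_i=b_i-c_i+\sum_jb_i(Pz_j)\,c_j\ \ge\ b_i-c_i\ \ge\ 0.
\]
Since $\sum_ib_i(Pz_j)=\|Pz_j\|=1-r(z_j)$, we have
\[
\sum_is_i=1-\sum_jr(z_j)c_j=1-r'+e\ge e.
\]
A second Riesz decomposition gives $e=\sum_ie_i$ with $0\le e_i\le s_i$. Set $a_i=s_i-e_i$, and define $P_{n+1}=P'$ by
\[
P'x=\sum_ia_i(x)z_i.
\]
Then $a_i\ge0$ and $\sum_ia_i=1-r'$. So $P'$ is elementary and satisfies \eqref{i1}. Moreover,
\begin{equation}\label{eq:PS}
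\|P'-S\|\le\delta.
\end{equation}

\medskip\noindent\emph{Verification of \eqref{i2}.}
By \eqref{eq:small} and \eqref{eq:c}, $c_i(z_i)\le\delta$. Thus
\[
a_i(z_i)\ge b_i(z_i)-c_i(z_i)-e(z_i)\ge1-3\delta.
\]
It follows that $\sum_{j\ne i}a_j(z_i)\le3\delta$, and so $\|P'z_i-z_i\|\le6\delta$. For $x\in K$ we obtain
\[
\|P'P'x-P'x\|\le\sum_ia_i(x)\|P'z_i-z_i\|\le6\delta\le2^{-n-1}.
\]

\medskip\noindent\emph{Verification of \eqref{i3}.}
Apply \eqref{eq:Q} to $x$ and to each $Pz_j$. Together with \eqref{eq:c}, \eqref{eq:S} and \eqref{eq:PS}, this gives
\[
\|x-P'x\|_w\le3\delta+\sum_jc_j(x)\|z_j-Pz_j\|_w.
\]
Let $k\le n$. By the inductive hypothesis \eqref{i3} at the points $z_j$, and by \eqref{eq:c}, the right side is at most
\[
3\delta+2^{1-k}-2^{-n}+C_kr'(x)\le2^{1-k}-2^{-n-1}+C_kr'(x).
\]
For $k=n+1$, use instead $\|z_j-Pz_j\|_w\le2$ and $\sum_jc_j\le r'/\gamma$. The right side is then at most $2^{-n-1}+2r'(x)/\gamma$. This is the required bound with $C_{n+1}=2/\gamma$.

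\medskip\noindent\emph{Verification of \eqref{i4}.}
From \eqref{eq:S},
\[
PSx-Px=(PQx-Px)+\sum_jc_j(x)\big[(PQPz_j-P^2z_j)+(P^2z_j-Pz_j)\big].
\]
For $x\in K$ this has norm at most $2\delta+2^{-n}$, by \eqref{eq:Q} and \eqref{i2}. With \eqref{eq:PS}, we conclude that $\|PP'-P\|\le3\delta+2^{-n}\le2^{1-n}$. The induction is complete.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
Let $(P_n)$ be given by Proposition \ref{prop:P}. By Theorem \ref{thm:choquet}(d), the set
\[
L=\{(y_n)_{n\ge0}:y_n\in K_{\le1}\text{ and }y_n=P_ny_{n+1}\text{ for all }n\}
\]
is a simplex. We will identify it with $M_{\le1}$.

For $m\ge n$,
\[
\|P_n\cdots P_mP_{m+1}-P_n\cdots P_m\|\le\|P_mP_{m+1}-P_m\|.
\]
Hence $R_n=\lim_mP_n\cdots P_m$ exists in operator norm, $R_n=P_nR_{n+1}$, and $\|R_n-P_n\|\to0$. As a uniform limit, $R_n$ maps $K_{\le1}$ continuously into itself. So
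\[
\pi:K_{\le1}\to L,\qquad\pi(x)=(R_nx)_{n\ge0},
\]
is continuous and affine. Extend $u$ to $K_{\le1}$ by $u(tx)=tu(x)$; its zero set is then $M_{\le1}$. Proposition \ref{prop:P} gives
\begin{align}
\|R_nx\|&\to\|x\|-u(x)&&(x\in K_{\le1}),\label{eq:mass}\\
\|R_nx-x\|_w&\to0&&(x\in M_{\le1}).\label{eq:recover}
\end{align}

We claim that $\pi$ restricts to a bijection $M_{\le1}\to L$. Injectivity follows from \eqref{eq:recover}. For surjectivity, let $y=(y_n)\in L$, and choose a subsequence $y_{m_i}$ converging to some $x\in K_{\le1}$. Fix $n$. For $m_i>n$ we have $y_n=P_n\cdots P_{m_i-1}y_{m_i}$, so $\|y_n-R_ny_{m_i}\|\to0$. By continuity of $R_n$, we get $y_n=R_nx$. Thus $\pi(x)=y$. Since mass is continuous on $K_{\le1}$, \eqref{eq:mass} gives
\[
\|x\|=\lim_i\|y_{m_i}\|=\lim_i\|R_{m_i}x\|=\|x\|-u(x).
\]
Therefore $u(x)=0$, and the claim is proved.

Let $\tau$ be the topology that makes this affine bijection a homeomorphism. It is generated by the functionals $f_i\circ R_n$. These belong to $A(K)$, being norm limits of the elements $f_i\circ P_n\cdots P_m$ of $A(K)$. This proves (a).

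For $x\in K$, let $\Phi(x)$ be the unique point of $M_{\le1}$ with $\pi(\Phi(x))=\pi(x)$. The map $\Phi$ is continuous and affine, and it fixes the points of $M$. Applying \eqref{eq:mass} to $x$ and to $\Phi(x)$ gives $\|\Phi(x)\|=1-u(x)$. This proves (b).

By (b), convergence in $M$ implies $\tau$-convergence. Conversely, suppose that $x_i,x\in M$ and $x_i\to x$ for $\tau$. Any accumulation point $z$ of $(x_i)$ in $K$ satisfies $\Phi(z)=x$. Then $1-u(z)=\|x\|=1$, so $z\in M$ and $z=\Phi(z)=x$. Since $K$ is compact, $x_i\to x$ in $K$. Both topologies are metrizable, so (c) follows.

Finally, if $u(x_0)=1$, then $\Phi(x_0)=0$. The convex set $\Phi(K)$ contains $M$ and $0$, so it equals $M_{\le1}$. As $M$ is dense in $K$, the set $M=\Phi(M)$ is dense in $\Phi(K)$. This proves (d).
\end{proof}

\section{Affine geometry of $\M(\Sigma,\sigma)$}

We now prove Theorem \ref{thm:cms} and compare the resulting compactification with the earlier ones.

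\subsection{The simplex of sub-probability measures}

The following fact is known (see \cite{iv2}). We include a direct argument.

\begin{lemma}\label{lem:noncompact}
If $(\Sigma,\sigma)$ is a transitive countable Markov shift, then $\M(\Sigma,\sigma)$ is not compact.
\end{lemma}

\begin{proof}
Suppose that it is. By Prokhorov's theorem, for each $\varepsilon>0$ there is a finite set $F_\varepsilon\subseteq\N$ such that $\mu\{x:x_1\in F_\varepsilon\}>1-\varepsilon$ for all $\mu\in\M(\Sigma,\sigma)$. The periodic measure of a simple cycle of length $p$ gives mass $1/p$ to each of its symbols. Hence every simple cycle has length less than $q=2\,\#F_{1/2}$. By transitivity every symbol lies on a simple cycle, and therefore belongs to $F_{1/q}$. This is impossible, as the alphabet is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cms}]
Let $K=\M(\bar\Sigma,\bar\sigma)$. The function $\nu\mapsto\nu([\infty])$ is affine and u.s.c., so it attains its maximum $\kappa$. By \eqref{eq:cms} and Lemma \ref{lem:noncompact}, $\kappa>0$. Put $u(\nu)=\nu([\infty])/\kappa$. Its zero set is $M=\M(\Sigma,\sigma)$, which is dense by Theorem \ref{thm:known}(b).

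Apply Theorem \ref{thm:collapse}, identifying $M_{\le1}$ with $\M_{\le1}(\Sigma,\sigma)$. We obtain a simplex topology $\tau$ that satisfies (b) and (c). Periodic measures are extreme points of $\M_{\le1}(\Sigma,\sigma)$. They are $\tau$-dense by (b) and Theorem \ref{thm:known}(a). This proves (a). Puncturing $\M_{\le1}(\Sigma,\sigma)$ at the zero measure leaves exactly the measures of mass one, so $\M(\Sigma,\sigma)$ is affinely homeomorphic to $\PP_*$.

It remains to recall why each $a\in A(K)$ is integration against a function in $C(\bar\Sigma)$. The invariant signed measures form a weak$^*$ closed subspace $V$ of $C(\bar\Sigma)^*$. Their positive and negative parts are invariant, so the unit ball of $V$ is the image of the compact space $[0,1]\times K\times K$ under $(t,\mu,\nu)\mapsto t\mu-(1-t)\nu$. Hence the linear extension of $a$ to $V$ is weak$^*$ continuous on the unit ball. By the Krein--\v Smulian theorem it is weak$^*$ continuous on $V$, and by the Hahn--Banach theorem it is given by some $g\in C(\bar\Sigma)$. Applying this to the functions that generate $\tau$ gives $\mathcal G$.
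\end{proof}

\begin{remark}
The topology $\tau$ is coarser than the topology of convergence on cylinders. Indeed, suppose that $\mu_n,\mu\in\M(\Sigma,\sigma)$ and that $\mu_n\to\lambda\mu$ on cylinders. If $\lambda=1$, the convergence is weak$^*$, so it holds for $\tau$. If $\lambda<1$, then $\mu_n\to\lambda\mu+(1-\lambda)\delta_{\bar\infty}$ in $\M(\bar\Sigma,\bar\sigma)$ by \cite[Theorem 3.5]{iv2}, where $\bar\infty=(\infty,\infty,\dots)$. Since $\Phi(\delta_{\bar\infty})=0$, again $\mu_n\to\lambda\mu$ for $\tau$. Sub-probability measures are handled by passing to subsequences along which the mass converges, and normalizing.

Under the $\F$-property both topologies are compact and Hausdorff, so they coincide. In that case Theorem \ref{thm:cms} gives the compactification of \cite{iv1}.
\end{remark}

\subsection{Compactifications of the phase space}

The dense set of new ergodic measures found in \cite[Theorem 1.2]{iv2} cannot be avoided by compactifying $\Sigma$ differently. The proof adapts that of \cite[Lemma 4.5]{iv2}.

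\begin{proposition}\label{prop:nophase}
Let $(\Sigma,\sigma)$ be a transitive countable Markov shift without the $\F$-property. Let $Y$ be a compact metrizable space containing $\Sigma$ as a subspace, and let $T:Y\to Y$ be a continuous extension of $\sigma$. Then every $\mu\in\M(\Sigma,\sigma)$ is a limit in $\M(Y,T)$ of periodic measures carried by $Y\setminus\Sigma$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:known}(a), we may assume that $\mu$ is the periodic measure of a point $\mathbf{vvv}\cdots$. By transitivity and the failure of the $\F$-property, there are distinct words $\mathbf w_1,\mathbf w_2,\dots$ of a common length such that each $\mathbf v\mathbf w_n\mathbf v$ is admissible. Let $x_{k,n}$ be the point obtained by repeating $\mathbf v^k\mathbf w_n$, and let $\mu_{k,n}$ be its periodic measure. The length $p_k$ of this word does not depend on $n$.

Fix $k$. The points $x_{k,n}$ lie in distinct cylinders of length $p_k$, so they have no accumulation point in $\Sigma$. A subsequence therefore converges to some $y_k\in Y\setminus\Sigma$, and $T^{p_k}y_k=y_k$. Since $T\Sigma\subseteq\Sigma$, the orbit of $y_k$ misses $\Sigma$. Its periodic measure $\nu_k$ is a subsequential limit of $(\mu_{k,n})_n$.

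Choose $n_k$ so that $\mu_{k,n_k}$ is within $1/k$ of $\nu_k$ in a fixed metric on $\M(Y,T)$. The proportion of the period occupied by $\mathbf w_{n_k}$ tends to zero. So $\mu_{k,n_k}\to\mu$ on cylinders, and hence weak$^*$. It follows that $\nu_k\to\mu$.
\end{proof}

\section{Affine geometry of $\M(X,\T)$}

In this section we prove Theorems \ref{thm:tri} and \ref{thm:real}. The null face given by Lemma \ref{lem:null} need not be dense. We cannot simply pass to its closure, since the closure of a face need not be a simplex. We first construct a different ambient simplex.

\subsection{Making a null face dense}

Let $M$ be a null face of a simplex $K$. Let $\mathcal A$ be the set of functions $f:M\to\R$ that have both a bounded u.s.c.\ affine extension $f^+$ and a bounded l.s.c.\ affine extension $f^-$ to $K$. This definition is suggested by the description of multipliers of a $C^*$-algebra through semicontinuity \cite{ap}. The set $\mathcal A$ is a vector space of bounded continuous affine functions on $M$, and it contains $A(K)|_M$. We order it pointwise on $M$.

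\begin{lemma}\label{lem:interp}
The space $\mathcal A$ has interpolation.
\end{lemma}

\begin{proof}
Let $f_1,f_2\le g_1,g_2$ in $\mathcal A$. On $K$, the function $F=\max(f_1^+,f_2^+)$ is convex and u.s.c., and $G=\min(g_1^-,g_2^-)$ is concave and l.s.c.

Apply Lemma \ref{lem:major} to the zero function and the four functions $f_i^+-g_j^-$. All five are non-positive on $M$. Since $M$ is a face, the function $\psi$ of that lemma vanishes on $M$. We obtain a decreasing sequence $w_n\ge0$ in $A(K)$ such that
\[
F\le G+w_n\ \text{ on }K,\qquad w_n\to0\ \text{ on }M.
\]

We choose inductively $h_n\in A(K)$ with $F\le h_n\le G+w_n$. Theorem \ref{thm:choquet}(a) gives $h_0$. Given $h_n$, the same theorem gives $h_{n+1}$ with
\[
\max(F,\ h_n-w_n+w_{n+1})\le h_{n+1}\le\min(G+w_{n+1},\ h_n),
\]
because each of the two functions on the left is at most each of the two on the right.

The sequence $h_n$ decreases and the sequence $h_n-w_n$ increases. Both lie between $h_0-w_0$ and $h_0$. Their limits $h^+$ and $h^-$ are thus bounded and affine, with $h^+$ u.s.c.\ and $h^-$ l.s.c. They agree on $M$, so they define an element $h\in\mathcal A$. Finally, $F\le h^+$ and $h^-\le G$ give $f_1,f_2\le h\le g_1,g_2$.
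\end{proof}

\begin{proposition}\label{prop:dense}
Every null face of a simplex is affinely homeomorphic to a dense null face of a simplex.
\end{proposition}

\begin{proof}
Let $M=\{u=0\}\subseteq K$, and let $(a_i)$ be a dense sequence in $A(K)$. Begin with the rational span of $1$ and the functions $a_i|_M$. By Lemma \ref{lem:interp}, we can adjoin an interpolant for each quadruple $f_1,f_2\le g_1,g_2$ in this span. Take the rational span again and repeat. The union of these spaces is a countable rational subspace $H\subseteq\mathcal A$ with interpolation and with order unit $1$.

By Theorem \ref{thm:choquet}(c), the state space $K'\subseteq\R^H$ of $H$ is a simplex. Evaluation defines a continuous affine map $\iota:M\to K'$.

We first show that $\iota(M)$ is dense. If a state $s$ lies outside its closure, the Hahn--Banach theorem gives $h_1,\dots,h_k\in H$ and real numbers $t_i$ with
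\[
\sum_it_is(h_i)<\inf_{x\in M}\sum_it_ih_i(x).
\]
The $h_i$ are bounded, so we may take the $t_i$ rational. Choose a rational $c$ strictly between the two sides. Then $h=\sum_it_ih_i-c$ is a non-negative element of $H$ with $s(h)<0$, a contradiction.

The map $j(x)=(a_i(x))_i$ is an affine homeomorphism from $K$ onto a compact subset of $\R^\N$. The continuous affine map $q(s)=(s(a_i|_M))_i$ on $K'$ satisfies $q\iota=j|_M$. By density, $q(K')\subseteq j(K)$. So $p=j^{-1}q:K'\to K$ is continuous and affine, and $p\iota$ is the identity of $M$. In particular, $\iota$ is a homeomorphism onto its image.

Suppose that $s\in K'$ and $p(s)\in M$. Write $s=\lim_n\iota(x_n)$ with $x_n\in M$. Then $x_n=p\iota(x_n)\to p(s)$ in $M$, and so $s=\iota(p(s))$. Therefore $\iota(M)=p^{-1}(M)=\{u\circ p=0\}$, which is a null face of $K'$.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:real}(a)]
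By Lemma \ref{lem:null} and Proposition \ref{prop:dense}, there is an affine homeomorphism $\iota$ from $\M(X,\T)$ onto a dense null face $M=\{u=0\}$ of a simplex $K$. It extends to an affine bijection $t\mu\mapsto t\iota(\mu)$ from $\M_{\le1}(X,\T)$ onto $M_{\le1}$. If $\M(X,\T)$ is non-compact, then $M\ne K$, and we may divide $u$ by its maximum so that $\max u=1$. Both assertions now follow from Theorem \ref{thm:collapse}. Puncturing the simplex $\M_{\le1}(X,\T)$ at the zero measure leaves $\M(X,\T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
Let $L=\M_{\le1}(X,\T)$, with the topology of Theorem \ref{thm:real}(a). The set $\M(X,\T)$ is a face of $L$. If it is compact, it is a closed face and hence a simplex. Its extreme points are dense, so it is a point or a copy of $\PP$.

If it is non-compact, we may assume that it is dense in $L$. The ergodic measures are then extreme points of $L$ and are dense in $L$. So $L$ is affinely homeomorphic to $\PP$, and $\M(X,\T)$ is affinely homeomorphic to $\PP_*$.
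\end{proof}

\begin{example}\label{ex}
Each of the following systems falls under Theorem \ref{thm:tri}(c).
\begin{enumerate}
\item A transitive countable Markov shift, by Theorem \ref{thm:known}(a) and Lemma \ref{lem:noncompact}. This proves the last assertion of Theorem \ref{thm:cms} without using \cite{iv2}.
\item The shift on $Z^\Z$, for any non-compact Polish space $Z$. Ergodic measures are dense by \cite{par}. The Dirac measures at fixed points form a closed copy of $Z$, so the space of invariant measures is not compact.
\item The geodesic flow of a complete, connected, non-compact hyperbolic surface of finite area. Ergodic measures are dense by \cite{cs}. Compactness fails because invariant measures can lose mass in a cusp; see, for instance, \cite{rv}.
\end{enumerate}
\end{example}

\begin{remark}
These affine homeomorphisms depend on choices, and in general they do not respect dynamical invariants. For instance, they cannot preserve entropy when one shift has finite entropy and the other is the full shift.
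\end{remark}

\subsection{Realization}

\begin{proof}[Proof of Theorem \ref{thm:real}(b)]
Let $L_o$ be a punctured simplex. By Downarowicz's theorem \cite{d}, we may assume that $L=\M(Y,T)$ for a minimal two-sided subshift $(Y,T)$ on a finite alphabet. Then $o$ is an ergodic measure $\nu$. Choose a compact set $C$ of $\nu$-generic points with $\nu(C)>0$, and put
\[
Z=\bigcup_{n\in\Z}T^nC,\qquad X=Y\setminus Z.
\]
The set $Z$ is an invariant $F_\sigma$-set of $\nu$-generic points, and $\nu(Z)=1$.

Let $\mu\in L$. Integrating Birkhoff averages of continuous functions over $Z$ gives $\mu|_Z=\mu(Z)\nu$. So $\mu(Z)>0$ if and only if $\mu\ge t\nu$ for some $t>0$, that is, if and only if $\mu\notin L_o$. Therefore $\M(X,T|_X)$ is affinely homeomorphic to $L_o$.

Both $X$ and $Z$ are non-empty and invariant, so both are dense in $Y$. Thus $X$ is a zero-dimensional Polish space in which compact sets have empty interior. By the Alexandrov--Urysohn theorem \cite[Theorem 7.7]{ke}, such a space is homeomorphic to $\N^\N$. All orbits in $X$ are dense because $Y$ is minimal.
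\end{proof}

\section{Ergodic measures and faces of $\M(X,\T)$}

We finish by transferring the properties of $\PP$ to $\PP_*$.

\begin{proof}[Proof of Theorem \ref{thm:erg}]
Write $M=\M(X,\T)$. Suppose first that $M$ is compact, so that in (c) the space $\M(X',\T')$ is compact as well. By Theorem \ref{thm:real}(a), a non-empty compact space of invariant measures is a closed face of a simplex, and hence a simplex. All three assertions then follow from Theorem \ref{thm:los}.

Suppose now that $M$ is non-compact. As in the proof of Theorem \ref{thm:tri}, identify $\M_{\le1}(X,\T)$ with $\PP$.

(a) The ergodic measures are the extreme points of $\PP$ other than the zero measure. By Theorem \ref{thm:los}, they form a copy of $\ell_2$ with one point removed. This space is homeomorphic to $\ell_2$ by a theorem of Klee \cite{kl}.

(b) Let $h:F_1\to F_2$ be an affine homeomorphism between non-empty compact faces of $M$. The sets $G_i=\{t\mu:0\le t\le1,\ \mu\in F_i\}$ are closed proper faces of $\PP$. The map $t\mu\mapsto th(\mu)$ is an affine bijection $G_1\to G_2$. It is a homeomorphism because each $G_i$ is a quotient of the compact space $[0,1]\times F_i$. By Theorem \ref{thm:los}, it extends to an affine homeomorphism of $\PP$. The extension fixes the zero measure, so it maps the complementary face $M$ onto itself.

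(c) We may assume that $\M(X',\T')$ is non-empty. By Theorem \ref{thm:real}(a), it is a punctured simplex $L_o$. Realize $L$ as a closed face of $\PP$. Then $o$ is an extreme point of $\PP$, and $L_o=L\cap\PP_o$ because $L$ is a face. Hence $L_o$ is a closed face of $\PP_o$, and $\PP_o$ is affinely homeomorphic to $M$.
\end{proof}

\end{document}
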